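\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\gf}{{\mathbb{F}}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{A Short Proof for the Differential Spectrum\\ of the Power Mapping $x^{p^n-3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. Yan, Xia, Li, Helleseth, Xiong and Luo found the differential spectrum of $x^{p^n-3}$ over $\gf_{p^n}$ by counting the solutions of a system in four variables and analysing the factorizations of a quartic. This paper gives a shorter proof of their theorem for all odd $p$ and all $n$. Evaluating one double sum of the quadratic character $\eta$ in both orders shows that $(x+1)^{p^n-3}-x^{p^n-3}=b$ has exactly $1+\sum_u\eta(u^2+1)$ solutions outside $\{0,-1\}$, where $u$ runs over the solutions of $b(u^3+u)=2$. The spectrum is then read off from the values of the cubic $u^3+u$.
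\end{abstract}

\section{Introduction}
Let $p$ be an odd prime, $q=p^n$, and $\eta$ the quadratic character of the finite field $\gf_q$, with $\eta(0)=0$. We write $\ind{P}$ for $1$ if the statement $P$ is true and $0$ otherwise. For a mapping $F:\gf_q\to\gf_q$ and $a,b\in\gf_q$, put
\[\delta_F(a,b)=|\{x\in\gf_q : F(x+a)-F(x)=b\}|.\]
If $F(x)=x^d$ and $a\neq0$, replacing $x$ by $ax$ gives $\delta_F(a,b)=\delta_F(1,b/a^d)$. Hence only $a=1$ has to be studied.

\begin{definition}
The differential spectrum of a power mapping $F$ over $\gf_q$ is the sequence $\mathbb{S}=[\omega_0,\omega_1,\ldots]$, where $\omega_i$ counts the elements $b\in\gf_q$ with $\delta_F(1,b)=i$.
\end{definition}

The largest $i$ with $\omega_i\neq0$ is the differential uniformity \cite{Nyberg}, which measures resistance to differential cryptanalysis \cite{BiSh}. See \cite{BCC} for the role of the whole spectrum.

\smallskip

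Throughout this paper $F(x)=x^{q-3}$, that is, $F(x)=x^{-2}$ for $x\neq0$ and $F(0)=0$. For $q=3$ the value at $0$ is a convention, as in \cite{YXL}. Helleseth, Rong and Sandberg \cite{HRS} showed that the differential uniformity of $F$ is at most $5$. Xia, Zhang, Li and Helleseth \cite{XZLH} computed the spectrum for $p=3$. Yan, Xia, Li, Helleseth, Xiong and Luo \cite{YXL} then settled every odd characteristic. To state their result, put
\[\epsilon=\eta(-1),\qquad \theta=\eta(-3),\qquad \Gamma=\Gamma_{p,n}=\sum_{x\in\gf_q}\eta\big(x(x-1)(x+3)\big),\]
\[\lambda_1=\sum_{x\in\gf_q}\eta\big((x^2-4)(-3x^2-4)\big),\qquad \lambda_2=\sum_{x\in\gf_q}\eta\big((x^2+1)(x^2+4x+1)\big),\]
and consider the conditions
\begin{gather*}
{\rm C}_0:\ \eta(2)=\eta(-7)=\eta(-1+2\sqrt2)=1,\\
{\rm C}_1:\ \eta(2)=-\eta(-7)=1,\qquad\quad {\rm C}_2:\ \eta(-3)=\eta(6)=1\text{ and }p\neq7.
\end{gather*}

\begin{theorem}[{\cite[Theorem 15]{YXL}}, with its parameters written out]\label{known}
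The number $T_1$ of distinct roots of $x^4+2x^3+x^2+2x+1$ in $\gf_q$ is $4$ under ${\rm C}_0$, $2$ under ${\rm C}_1$, $2+(-1)^n$ if $p=7$, and $0$ otherwise. Put
\[M=1+(q-1)\big(3q+\lambda_2+4T_1-4-2\epsilon-\theta(2+\theta)\big).\]
Let $A=\frac14(q-5-\lambda_1-\theta+2\epsilon)$ if $p\geq5$, and $A=\frac14(1-\epsilon)(q-3)$ if $p=3$. Then the spectrum $[\omega_0,\ldots,\omega_5]$ of $F$ is given by
\begin{gather*}
\omega_5=2\cdot\ind{{\rm C}_0},\qquad \omega_3=2\cdot\ind{{\rm C}_1}+2\cdot\ind{{\rm C}_2},\\
\omega_2=A+2\cdot\ind{p=7,\ n\text{ odd}}-2\cdot\ind{{\rm C}_1},
\end{gather*}
and
\begin{equation}\label{system}
\left\{\begin{aligned}
\omega_0&=\tfrac{M-2q^2+q}{4(q-1)}+\tfrac12\omega_2+\tfrac12\omega_3-\omega_5,\\
\omega_1&=\tfrac{-M+5q^2-4q}{3(q-1)}-\tfrac43\omega_2-\omega_3+\tfrac53\omega_5,\\
\omega_4&=\tfrac{M-2q^2+q}{12(q-1)}-\tfrac16\omega_2-\tfrac12\omega_3-\tfrac53\omega_5.
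\end{aligned}\right.
\end{equation}
For $p\geq5$ one has $\lambda_1=\Gamma-\theta$ and $\lambda_2=\Gamma-1$.
\end{theorem}

The proof in \cite{YXL} reduces the derivative equation to a quartic and then uses three separate arguments. A study of multiple roots gives $\omega_3$, and a correspondence built from factorizations into quadratics gives $\omega_2$. The second moment of the spectrum comes from $M$, the number of solutions of a system in four variables, which is found by inclusion--exclusion and a case analysis. More recently, Fan \cite{Fan} has set up a general framework that recovers spectra from moments or image intersections by counting points on fibre products.

\smallskip

In this paper one identity, Theorem \ref{key}, replaces the three arguments. It gives every $\delta_F(1,b)$ in terms of the cubic $u^3+u$, and it holds unchanged when the quartic has a multiple root or when $p=3$ or $7$. No second moment is needed, the quartic is factored only for $b=1$, and just one sum has to be converted to $\Gamma$. The only result quoted in the count is the evaluation of a character sum with quadratic argument. The outcome, Theorem \ref{main}, is Theorem \ref{known} with $M$, $\lambda_1$ and $\lambda_2$ eliminated.

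\smallskip

Several of the ideas are classical. The double sum comes from Ferrari's completion of the square, and evaluating it amounts to counting points on a pencil of conics. That the cubic resolvent governs the number of roots of a quartic modulo $p$ is known from Skolem \cite{Skolem}, Leonard \cite{Leonard} and Sun \cite{Sun03}, and Theorem \ref{key} is a formula of this type. Sun \cite{Sun06} used resolvents to relate value sets of quartic polynomials to elliptic curves. The value distribution of a cubic goes back to von Sterneck \cite{Sterneck}; see \cite[Section 2.1]{MP}. The quartic, the treatment of $b=\pm1$ and the curve behind $\Gamma$ are as in \cite{YXL}. What is added here is the observation that the resolvent of this quartic reduces to $u^3+u=2/b$, and that this equation yields the whole spectrum.

\smallskip

Section \ref{sec2} evaluates the character sums that we need. Section \ref{sec3} counts the roots of the quartic, and Section \ref{sec4} deduces the spectrum. Section \ref{sec5} contains final remarks.

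\section{Quadratic sums and an elliptic curve}\label{sec2}
Sums with no stated range run over $\gf_q$, and roots are counted in $\gf_q$ without multiplicity. Recall that $\sum_x\eta(x)=0$ and that $v\in\gf_q$ has $1+\eta(v)$ square roots.

\begin{lemma}[{\cite[Theorem 5.48]{LN}}]\label{quad}
If $a_0,a_1,a_2\in\gf_q$ and $a_2\neq0$, then
\[\sum_x\eta(a_2x^2+a_1x+a_0)=\eta(a_2)\big(q\cdot\ind{a_1^2=4a_0a_2}-1\big).\]
\end{lemma}

For $p\geq5$, the elliptic curve $y^2=x(x-1)(x+3)$ has $q+1+\Gamma_{p,n}$ points over $\gf_q$. By \cite[Chap.~V, Theorem 2.3.1]{Silverman},
\begin{equation}\label{hasse}
\Gamma_{p,n}=-\gamma_1^n-\gamma_2^n,
\end{equation}
where $\gamma_1,\gamma_2$ are the complex roots of $X^2+\Gamma_{p,1}X+p$. As in \cite{YXL}, this serves only to make the final formulas explicit in $n$.

Put $\Delta(u)=-3u^2-4$, let $\rho$ be the number of roots of $\Delta$, and set
\[\sigma=\sum_u\eta(\Delta(u)),\qquad \lambda=\sum_u\eta\big((u^2+1)\Delta(u)\big).\]

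\begin{lemma}\label{sums}
We have $(\rho,\sigma,\lambda)=(0,\,\epsilon q,\,-\epsilon)$ if $p=3$, and $(\rho,\sigma,\lambda)=(1+\theta,\,-\theta,\,\Gamma-\theta)$ if $p\geq5$.
\end{lemma}
\begin{proof}
If $p=3$, then $\Delta=-1$, and Lemma \ref{quad} gives $\lambda$. Let $p\geq5$. Then $\rho=1+\eta(-4/3)$, and Lemma \ref{quad} gives $\sigma$. Each $x$ equals $-3(u^2+1)$ for $1+\theta\eta(x+3)$ values of $u$, and for these $(u^2+1)\Delta(u)=-x(x-1)/3$. Hence
\[\lambda=\sum_x\big(1+\theta\eta(x+3)\big)\,\theta\,\eta\big(x(x-1)\big)=-\theta+\Gamma.\qedhere\]
\end{proof}

\section{The number of solutions to a quartic equation}\label{sec3}
For $b\in\gf_q$, let $T_b$ be the number of roots of
\[g_b(x)=b(x^2+x)^2+2x+1.\]
Thus $T_0=1$, and $T_1$ has the same meaning as in Theorem \ref{known}. The following identity is the key step.

\begin{theorem}\label{key}
For every $b\in\gf_q^*$,
\[T_b=1+\sum_{u\in\gf_q:\ u^3+u=2/b}\eta(u^2+1).\]
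\end{theorem}
\begin{proof}
Put $e=1/b$. The polynomial
\[\Phi(x,z)=(z+x^2+x)^2-e\,g_b(x)=2z\,x^2+2(z-e)\,x+(z^2-e)\]
is quadratic in each variable, so Lemma \ref{quad} evaluates $S=\sum_{x,z}\eta(\Phi(x,z))$ in two ways.

As a polynomial in $z$, $\Phi$ is monic with discriminant $4e\,g_b(x)$. Hence
\[S=\sum_x\big(q\cdot\ind{g_b(x)=0}-1\big)=q(T_b-1).\]
For $z=0$ we have $\Phi=-e(2x+1)$, which contributes $0$ to $S$. For $z\neq0$, as a polynomial in $x$, $\Phi$ has leading coefficient $2z$ and discriminant $4(z^2+e^2-2z^3)$. Hence
\[S=\sum_{z\neq0}\eta(2z)\big(q\cdot\ind{2z^3=z^2+e^2}-1\big)=q\sum_{z\neq0:\ 2z^3=z^2+e^2}\eta(2z).\]
With $u=e/z$, the equation $2z^3=z^2+e^2$ reads $2z=u^2+1$, or equivalently $u^3+u=2e$. Comparing the two values of $S$ proves the theorem.
\end{proof}

Let $R(c)$ be the number of roots of $X^3+X-c$, and let $r_j$ be the number of $c\in\gf_q$ with $R(c)=j$.

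\begin{lemma}\label{cubic}
The map $u\mapsto u^3+u$ restricts to bijections
\[\{u:\eta(\Delta(u))=-1\}\to\{c:R(c)=1\}\quad\text{and}\quad\{u:\Delta(u)=0\}\to\{c:R(c)=2\}.\]
Moreover, $r_2=\rho$ and $r_0=(q+\sigma)/3$.
\end{lemma}
\begin{proof}
A triple root $v$ of $X^3+X-c$ would satisfy $3v=0$ and $3v^2=1$, which is impossible. So $R(c)=1$ exactly when the cubic is $X-u$ times an irreducible quadratic, and $R(c)=2$ exactly when it is $X-u$ times a square. In both cases $u$ is unique. For $c=u^3+u$ we have
\[X^3+X-c=(X-u)(X^2+uX+u^2+1),\]
and the quadratic factor has discriminant $\Delta(u)$. This gives the bijections. It follows that $r_2=\rho$ and $2r_1+r_2=\sum_u(1-\eta(\Delta(u)))=q-\sigma$. Finally, $\sum_j r_j=\sum_j jr_j=q$ implies $3r_0+2r_1+r_2=2q$, so $3r_0=q+\sigma$.
\end{proof}

\begin{lemma}\label{types}
Let $b\in\gf_q^*$ and $c=2/b$. Then
\[T_b=\begin{cases}
1,&\text{if }R(c)=0,\\
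1+\eta(u^2+1)\in\{0,2\},&\text{if }R(c)=1\text{ and }u^3+u=c,\\
2+\eta(6)\in\{1,3\},&\text{if }R(c)=2,\\
0\text{ or }4,&\text{if }R(c)=3.
\end{cases}\]
\end{lemma}
\begin{proof}
Each term of the sum in Theorem \ref{key} is $\pm1$, because $u^2+1=c/u\neq0$. This settles $R(c)\leq1$. If $R(c)=2$, the roots are $u$ and $-u/2$ with $3u^2=-4$. Then $p\geq5$, $\theta=1$, and $T_b=1+\eta(-1/3)+\eta(2/3)=2+\eta(6)$. If $R(c)=3$, the roots have product $c$, so the three elements $c/u$ have product $c^2$. An even number of them are therefore nonsquares, and the sum is $3$ or $-1$.
\end{proof}

The values $b=\pm1$ will play a special role.

\begin{lemma}\label{T1}
We have
\[T_{-1}=T_1=\begin{cases}0,&\text{if }\eta(2)=-1,\\ 2+\eta(-1+2\sqrt2)+\eta(-1-2\sqrt2),&\text{if }\eta(2)=1.\end{cases}\]
\end{lemma}
\begin{proof}
The first equality follows from $g_{-1}(-1-x)=-g_1(x)$. Since $g_1(x)=(x^2+x+1)^2-2x^2$, an element $x$ is a root if and only if $x^2+(1+s)x+1=0$ for some $s\in\gf_q$ with $s^2=2$, and then $s$ is determined by $x$. This quadratic has discriminant $-1+2s$, so it has $1+\eta(-1+2s)$ roots.
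\end{proof}

\section{The differential spectrum of $x^{p^n-3}$}\label{sec4}

\subsection{The setup}
The derivative $F(x+1)-F(x)$ equals $1$ at $x=0$, $-1$ at $x=-1$, and $-(2x+1)/(x^2+x)^2$ elsewhere. Neither $0$ nor $-1$ is a root of any $g_b$. Therefore
\begin{equation}\label{ddt}
\delta_F(1,b)=T_b+\ind{b=\pm1}.
\end{equation}
Let $\mu_i$ be the number of $b\in\gf_q$ with $T_b=i$, so that $\mu_i=0$ for $i\geq5$. Every $x\neq0,-1$ is a root of exactly one $g_b$, whence
\begin{equation}\label{identity}
\sum_{i=0}^4\mu_i=q,\qquad \sum_{i=0}^4 i\mu_i=q-2.
\end{equation}
It suffices to find $\mu_1$, $\mu_2$ and $\mu_3$.

\subsection{The values of $\mu_1$ and $\mu_3$}
By Lemmas \ref{cubic} and \ref{types}, odd values of $T_b$ arise in three ways:
\begin{itemize}
\item from $b=0$, where $T_b=1$;
\item from the $(q+\sigma)/3$ elements $c=2/b$ with $R(c)=0$, where $T_b=1$;
\item from the $\rho$ elements $c=2/b$ with $R(c)=2$, where $T_b=2+\eta(6)$.
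\end{itemize}
The element $c=0$ does not occur in these counts, since $R(0)=2+\epsilon$ is odd. Put $\kappa=\ind{\eta(-3)=\eta(6)=1}$. As $\rho=2$ when $\theta=1$ and $\rho=0$ otherwise, we obtain
\begin{equation}\label{mu13}
\mu_3=2\kappa,\qquad \mu_1=1+\frac{q+\sigma}{3}+\rho-2\kappa.
\end{equation}

\subsection{The value of $\mu_2$}
By the same two lemmas, $\mu_2$ is the number of $u\neq0$ with $\eta(u^2+1)=1$ and $\eta(\Delta(u))=-1$. The function
\[W(u)=\big(1+\eta(u^2+1)\big)\big(1-\eta(\Delta(u))\big)\]
equals $4$ at these elements. It equals $2-2\epsilon$ at $u=0$, and $1+\eta(-1/3)=2$ at each of the $\rho$ roots of $\Delta$. It vanishes everywhere else, including at $u^2=-1$, where $\Delta(u)=u^2$ is a nonzero square. By Lemma \ref{quad}, $\sum_uW(u)=q-1-\sigma-\lambda$. Hence
\begin{equation}\label{mu2}
4\mu_2=q-3+2\epsilon-2\rho-\sigma-\lambda.
\end{equation}

\subsection{The main result}

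\begin{theorem}\label{main}
For every odd prime power $q=p^n$, the differential spectrum of $x^{q-3}$ over $\gf_q$ is given by
\[\omega_i=\mu_i-2\cdot\ind{i=T_1}+2\cdot\ind{i=T_1+1}.\]
Here $T_1$ is given by Lemma \ref{T1}, $\mu_i=0$ for $i\geq5$, and $\mu_0,\ldots,\mu_4$ are as follows, with $\kappa=\ind{\eta(-3)=\eta(6)=1}$ and $\Gamma$ as in \eqref{hasse}.
\[\renewcommand{\arraystretch}{1.6}
\begin{array}{|c||c|c|c|}\hline
 & p\geq5 & p=3,\ n\text{ odd} & p=3,\ n\text{ even}\\ \hline
\mu_0 & \frac18(3q+\Gamma-3-2\epsilon-4\theta)+\kappa & \frac12(q+1) & \frac14(q-1)\\ \hline
\mu_1 & \frac13(q+6+2\theta)-2\kappa & 1 & \frac13(2q+3)\\ \hline
\mu_2 & \frac14(q-\Gamma-5+2\epsilon) & \frac12(q-3) & 0\\ \hline
\mu_3 & 2\kappa & 0 & 0\\ \hline
\mu_4 & \frac1{24}(q+3\Gamma-9-6\epsilon-4\theta)-\kappa & 0 & \frac1{12}(q-9)\\ \hline
\end{array}\]
\end{theorem}
\begin{proof}
The formula for $\omega_i$ follows from \eqref{ddt} and $T_{-1}=T_1$. Inserting Lemma \ref{sums} into \eqref{mu13} and \eqref{mu2} gives $\mu_1$, $\mu_2$ and $\mu_3$, where $\epsilon=(-1)^n$ if $p=3$. Then \eqref{identity} gives $\mu_4$ and $\mu_0$.
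\end{proof}

The spectrum is now determined. To recover the exact form stated in \cite{YXL}, it remains to translate into the auxiliary quantities used there.

\begin{proof}[Proof of Theorem \ref{known}]
The elements $-1\pm2\sqrt2$ have product $-7$. For $p=7$ they are $5$ and $0$, and $\eta(5)=(-1)^n$. So Lemma \ref{T1} gives the listed values of $T_1$.

Let $p\geq5$. In $\lambda_1$, separate $x=0$ and put $v=4/x^2$, as in \cite{YXL}. In $\lambda_2$, separate $x=-1$, put $x=(1+w)/(1-w)$, and then put $v=-w^2$. By Lemma \ref{quad},
\begin{align*}
\lambda_1&=1+\sum_{v\neq0}(1+\eta(v))\,\eta\big((v-1)(v+3)\big)=\Gamma-\theta,\\
\lambda_2&=\epsilon+\sum_{w\neq1}\eta\big((1+w^2)(3-w^2)\big)=\epsilon-1+\sum_v(1+\eta(-v))\,\eta\big((1-v)(3+v)\big)=\Gamma-1.
\end{align*}
For $p=3$ we have $x^2+4x+1=(x-1)^2$, so $\lambda_2=-1-\epsilon$.

Thus $A=\mu_2$ for every $p$. If $p=7$, then $\kappa=\ind{n\text{ even}}=\ind{T_1=3}$, so $\kappa-\ind{T_1=3}=\ind{{\rm C}_2}$ for every $p$. Theorem \ref{main} now gives the stated $\omega_5$, $\omega_3$ and $\omega_2$. In each column of its table,
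\[2\mu_2+6\mu_3+12\mu_4=q+\lambda_2-5-2\epsilon-\theta(2+\theta).\]
Adding $4T_1$ to both sides gives $\sum_i i(i-1)\omega_i=(M-2q^2+q)/(q-1)$. Solving this equation and $\sum_i\omega_i=\sum_i i\omega_i=q$ for $\omega_0,\omega_1,\omega_4$ gives \eqref{system}.
\end{proof}

The ternary spectrum of \cite{XZLH} is a special case.

\begin{corollary}
For $q=3^n$,
\[\mathbb{S}=\begin{cases}
\big[\frac{q-3}{2},\,3,\,\frac{q-3}{2},\,0,\,0,\,0\big],&\text{if $n$ is odd},\\[3pt]
\big[\frac{q-9}{4},\,\frac{2q}{3}+3,\,0,\,0,\,\frac{q-9}{12},\,0\big],&\text{if }n\equiv2\pmod4,\\[3pt]
\big[\frac{q-1}{4},\,\frac{2q}{3}+1,\,0,\,0,\,\frac{q-33}{12},\,2\big],&\text{if }n\equiv0\pmod4.
\end{cases}\]
\end{corollary}
\begin{proof}
If $n$ is odd, then $\eta(2)=-1$ and $T_1=0$. If $n$ is even, then $(-1\pm2\sqrt2)^4=-1$, so both elements $-1\pm2\sqrt2$ have order $8$. They are squares exactly when $16\mid q-1$, that is, when $4\mid n$. Hence $T_1=4$ if $4\mid n$, and $T_1=0$ otherwise. Now apply Theorem \ref{main}.
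\end{proof}

\begin{example}
Let $q=11$. For $b=1$, the equation $u^3+u=2/b$ has the roots $1,4,6$, so $T_1=1+\eta(2)+\eta(6)+\eta(4)=0$. For $b=2$ its only root is $9$, so $T_2=1+\eta(5)=2$. For $b=3$ its only root is $3$, so $T_3=1+\eta(10)=0$. For $b=4,5$ it has no root, so $T_b=1$. Since $T_{-b}=T_b$, equation \eqref{ddt} gives $\mathbb{S}=[2,7,2]$. This agrees with Theorem \ref{main}, where $\Gamma=-4$, $\epsilon=\theta=-1$ and $\kappa=0$. It also agrees with the values $1,2,2,4,6,0,5,7,9,9,10$ of the derivative at $x=0,\ldots,10$.
\end{example}

\begin{example}
For $q=5^4$ and $q=7^4$ we have $\epsilon=\theta=\kappa=1$, and $(\Gamma,T_1)$ equals $(14,4)$ and $(-98,3)$, respectively. Theorem \ref{main} gives
\[[236,\,209,\,152,\,2,\,24,\,2]\qquad\text{and}\qquad[888,\,801,\,624,\,0,\,88,\,0].\]
These match the Magma computations reported in \cite{YXL}.
\end{example}

\section{Concluding remarks}\label{sec5}
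We have derived the differential spectrum of $x^{p^n-3}$ in every odd characteristic from one double character sum. Theorem \ref{key} and \eqref{ddt} also give each individual number $\delta_F(1,b)$. The proof explains why $\omega_1$ does not involve the elliptic curve: apart from at most five values of $b$, the derivative equation has a unique solution exactly when $2/b$ is not a value of $u^3+u$. The curve enters only once, through the sum $\lambda$ in the count of $\mu_2$.

\end{document}
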